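\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\XX{{\mathfrak X}}
\def\Cl{\operatorname{Cl}}
\def\WDiv{\operatorname{WDiv}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\cone{\operatorname{cone}}
\def\div{\operatorname{div}}

\begin{document}

\title{Bunched rings and the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchtold and Hausen described the $A_2$-maximal normal varieties with
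finitely generated Cox ring by bunches of cones. We determine how much
finiteness this description needs. For the Cox ring of an arbitrary normal
variety of dimension $n$, a finite bunch of cones defines a scheme locally
of finite type. We prove that this scheme is a variety as soon as it is of
finite type in codimension $\lfloor n/2\rfloor$, and that the varieties so
obtained are exactly the $A_2$-maximal ones. Explicit examples, built from
continued fractions, show that $\lfloor n/2\rfloor$ is optimal for every
$n\ge 4$.
\end{abstract}

\maketitle

\section*{Introduction}

The Cox ring determines a normal variety only up to codimension two.
Berchtold and Hausen~\cite{BH} found that, for a large class of varieties,
the missing information is a finite collection of pairwise overlapping
cones in the divisor class group, called a bunch. Recall that a variety has
the \emph{$A_2$-property} if any two of its points lie in a common affine
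open subset. An $A_2$-variety is \emph{$A_2$-maximal} if it is not a proper
open subset of an $A_2$-variety with complement of codimension at least two.
By~\cite[Theorem~4.2]{BH}, every bunched ring defines a normal
$A_2$-maximal variety. Conversely, such a variety comes from a bunched ring
if its units are constant, its class group is a lattice and its Cox ring is
finitely generated.

Hausen~\cite{Ha} extended this to class groups with torsion, see
also~\cite[Section~3.2]{ADHL}, and Gagliardi~\cite{Ga} treated the
$A_k$-property. These results keep finite generation of the Cox ring.
Without it, there are Bechtold's characterizations of Cox sheaves~\cite{Be},
but a new difficulty appears: the process of adding subsets of codimension
at least two to a variety need not stop. Bodzenta and Bondal~\cite{BB}
proved that it does stop for normal surfaces; see~\cite{BPW} for algebraic
spaces of dimension two.

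In this paper we replace finite generation by a weaker condition that is
sharp in every dimension. Let $R$ be a Cox ring of an arbitrary normal
variety of dimension $n$, graded by the class group $K$;
Definition~\ref{coxalg} describes these rings algebraically. A \emph{model}
of $R$ is a normal variety with Cox ring $R$. To a \emph{bunch} $\Phi$, which
is again a finite set of polyhedral cones in $K_\QQ$, we attach a separated
scheme $X(R,\Phi)$, locally of finite type. Call such a scheme \emph{finite
in codimension $k$} if finitely many affine open subsets cover its points of
codimension at most $k$. Our main result is Theorem~\ref{main}:

\begin{introthm}
The scheme $X(R,\Phi)$ is a variety if and only if it is finite in
codimension $\lfloor n/2\rfloor$. In this case it is an $A_2$-maximal normal
variety with class group $K$ and Cox ring $R$. Every $A_2$-maximal normal
variety arises in this way.
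\end{introthm}

There is no assumption on the class group, the units or the characteristic.
The condition holds for every bunch if $R$ is finitely generated, which is
the case of~\cite{BH,Ha}. Finiteness in codimension one always holds. So
nothing has to be checked for $n\le 3$, and only codimension two matters for
$n=4,5$. Theorem~\ref{main} also expresses the condition in terms of
algebraic cycles of codimension at most $n/2$.

The passage between cones and open sets is rather formal. The substance lies
in the following uniform bound, see Theorem~\ref{finite}, in which $b_c^i$
denotes the Betti numbers with compact support.

\begin{introthm}
Let $W$ be an open subset of a quasiprojective variety $X$ of dimension $n$,
with arbitrary singularities. If $X\setminus W$ has dimension $d<n/2$, then
it has at most $b_c^{2d+1}(W)+b_c^{2d+2}(W)$ irreducible components of
dimension~$d$.
\end{introthm}

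The bound depends only on $W$, and it is attained. Counting components by
their homology classes is familiar from the termination of
flips~\cite{KMM}. We combine it with the way Bj\"orner and Ekedahl~\cite{BE}
and Huh and Wang~\cite{HW} apply the hard Lefschetz theorem to singular
varieties.

Finally, Theorem~\ref{sharp} shows that $\lfloor n/2\rfloor$ cannot be
lowered for any $n\ge4$, even for the simplest possible bunch:

\begin{introthm}
Let $2\le c\le n/2$. There is a smooth quasiprojective variety of
dimension~$n$ with class group $\ZZ$ and Cox ring $R$ such that
$\Phi=\{\QQ_{\ge0}\}$ is a bunch and $X(R,\Phi)$ is finite in codimension
$c-1$, but not of finite type. The ring $R$ has no $A_2$-maximal model.
\end{introthm}

We do not decide whether quasiprojectivity can be dropped in general from
Theorem~\ref{finite}. Accordingly, our bunches are finite, as
in~\cite{BH}, and we make no claim about infinite ones.

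\section{Cox algebras and charts}

The ground field $\KK$ is algebraically closed, of any characteristic.
Varieties are integral separated schemes of finite type over $\KK$. Points
need not be closed; the (co)dimension of a point is that of its closure.

Let $K$ be an abelian group and $R$ a $K$-graded $\KK$-algebra. We call $R$
\emph{factorially graded} if its nonzero homogeneous elements form a
multiplicative monoid $R^+$ with unique factorization into primes.
Associated primes are identified. The homogeneous fractions of degree zero
form a field $F$. The exponent $\nu_p$ of a prime $p$ is defined on all
nonzero homogeneous fractions and restricts to a valuation of $F$. For
$f\in R^+$, the degree zero part of $R_f$ is
\begin{equation}\label{krull}
R_{(f)}=\{h\in F;\ \nu_p(h)\ge0\text{ for all }p\nmid f\}.
\end{equation}

\begin{definition}\label{coxalg}
A \emph{Cox algebra} is a factorially graded algebra $R$ such that
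\begin{enumerate}
\item all homogeneous units have degree zero;
\item given at most two primes, there is an $f\in R^+$, divisible by none of
them, such that $R_{(f)}$ is finitely generated and
$(R_f)_w(R_f)_{-w}=R_{(f)}$ for all $w\in K$.
\end{enumerate}
A \emph{model} of $R$ is a normal variety $X$ with function field $F$ such
that $p\mapsto\nu_p$ is a bijection from the primes of $R$ onto the order
functions of the prime divisors of $X$. We write $n$ for the transcendence
degree of $F$.
\end{definition}

The next statement says that Cox algebras are the Cox rings of normal
varieties; compare~\cite{ADHL,Be}. On a model, a nonzero homogeneous
fraction $g$ has a divisor $\div(g)=\sum\nu_p(g)\,p$.

\begin{proposition}\label{models}
Every Cox algebra has a model. For any model $X$, the degree induces an
isomorphism $\Cl(X)\cong K$, and $R_{\deg g}=\Gamma(X,\OO(\div g))\,g$ for
all nonzero homogeneous fractions $g$. Conversely, every normal variety is a
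model of a Cox algebra.
\end{proposition}

\begin{proof}
Take $f$ as in Definition~\ref{coxalg}, and put $A=R_{(f)}$ and
$M_w=(R_f)_w$. Since all $M_w$ are nonzero, $A$ has fraction field $F$. It is
normal by~\eqref{krull}. Let $p\nmid f$ be a prime of degree $w$. The prime
ideal $\mathfrak p=\{a\in A;\ \nu_p(a)>0\}$ equals $pM_{-w}$, so it is
invertible and has height one. For each prime $q\nmid f$, the equation
$M_wM_{-w}=A$ gives a $b\in M_{-w}$ with $\nu_q(b)=0$. Looking at $pb$, we
see for $q=p$ that $\nu_p$ is the order function of $\mathfrak p$, and for
$q\ne p$ that $\nu_q\ne\nu_p$ on $F$. There are no further primes of height
one, because $\prod_{p\nmid f}\mathfrak p^{\nu_p(a)}\subset aA$ for
$0\ne a\in A$. So the prime divisors of $\Spec A$ correspond to the primes
$p\nmid f$. In particular, any two distinct primes of $R$ give distinct
valuations.

Choose finitely many such elements $f_i$ without a common prime factor. Let
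$Y$ be a normal projective variety with function field $F$ that dominates a
projective closure of each $\Spec R_{(f_i)}$. Every $\nu_p$ belongs to a
prime divisor of $Y$, and $Y$ has only finitely many other prime divisors.
Removing these gives a model.

On a model $X$, the group of nonzero homogeneous fractions is mapped onto
$\WDiv(X)$ by $\div$, with kernel contained in $F^*$. It is mapped onto $K$
by $\deg$, with kernel $F^*$. Hence $\Cl(X)\cong K$. The formula for
$R_{\deg g}$ holds because a homogeneous fraction lies in $R$ exactly when
its divisor is effective.

Now let $X$ be any normal variety, with function field $F$. The principal
divisors form a free abelian group, so $\div$ has a homomorphic section
$\chi$ on this group. Divide the group algebra of $\WDiv(X)$ over $F$, with
basis $T^D$, by the relations $T^E=\chi(E)$ for $E$ principal. The quotient
is graded by $\Cl(X)$, and its part of degree $[D]$ is the line $FT^D$. Let
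$R$ be the subalgebra with $R_{[D]}=\Gamma(X,\OO(D))T^D$. The map
$hT^D\mapsto\div(h)+D$ identifies $R^+/\OO(X)^*$ with the monoid of effective
divisors. So $R$ is factorially graded, its homogeneous units have degree
zero, and its primes are the prime divisors of $X$.

By Chow's lemma and normality, some quasiprojective open subset of $X$
contains all points of codimension one. Hence any two of them lie in a smooth
affine open set $U$. Let $E$ be the sum of the prime divisors missing $U$,
and $f=T^E$. Then $(R_f)_{[D]}=\Gamma(U,\OO(D))T^D$, so $f$ is as required in
Definition~\ref{coxalg}.
\end{proof}

If $\Cl(X)$ is finitely generated and $\OO(X)^*=\KK^*$, the last construction
gives the usual Cox ring. From now on, $R$ is a fixed Cox algebra.

A \emph{chart} is a normal affine variety $U$ with function field $F$ all of
whose prime divisors are among the $\nu_p$. As $U$ is birational to a model,
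only finitely many primes fail to occur on it. If these are exactly the prime
factors of $f\in R^+$, then we write $U=U_f$; by~\eqref{krull} we have
$\OO(U_f)=R_{(f)}$.

The local rings that two charts have in common, as subrings of $F$, form an
open subscheme of both. Gluing all charts along these subschemes gives an
integral normal scheme $\XX$, locally of finite type. In general it is
neither separated nor quasicompact. Its points of codimension one are the
primes of $R$, and its nonempty affine open subsets are the charts. The models
of $R$ are the open subvarieties of $\XX$ that contain all primes. For
$g\in R^+$, let $\XX_g$ be the complement of the closures of the prime
factors of $g$. Note that $\XX_{gh}=\XX_g\cap\XX_h$ and $U_f\subset\XX_f$.

The relative interior of a convex cone $\omega\subset K_\QQ$ is
$$
\omega^\circ=\{w\in\omega;\ \text{for each }v\in\omega\text{ there is an }
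m>0\text{ with }mw-v\in\omega\}.
$$
It satisfies $\omega^\circ+\omega\subset\omega^\circ$. Two cones
\emph{overlap} if their relative interiors meet.

\begin{definition}
The \emph{orbit cone} $\omega_x\subset K_\QQ$ of $x\in\XX$ is the convex cone
generated by the degrees of all $g\in R^+$ with $x\in\XX_g$. For
$w\in K_\QQ$, set $\XX(w)=\{x\in\XX;\ w\in\omega_x^\circ\}$.
\end{definition}

The following lemma is a version of the standard description of ample loci;
compare~\cite[Section~7]{BH} and~\cite{Wl}.

\begin{lemma}\label{ample}
The set $\XX(w)$ is the union of the charts $U_g$ for which $\deg g$ is a
positive multiple of $w$ in $K_\QQ$. Its nonempty quasicompact open subsets
are quasiprojective varieties.
\end{lemma}

\begin{proof}
Let $x\in U_f\cap\XX_h$. No prime factor of $h$ passes through $x$, so there
is an $a\in\OO(U_f)$, invertible at $x$, with $\nu_p(a)\ge\nu_p(h)$ for all
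$p\nmid f$. For large $m$, the fraction $h'=af^m/h$ lies in $R^+$, and
$x\in\XX_{h'}$. Thus $m\deg f-\deg h\in\omega_x$. This proves
$\deg f\in\omega_x^\circ$.

Conversely, let $w\in\omega_x^\circ$ and $x\in U_f$. Then there are $k\ge1$
and $h\in R^+$ with $x\in\XX_h$ such that $\deg(f^kh)$ is a positive multiple
of $w$. Choose $a$ as above and put $g=a(f^kh)^N$ with $N$ large. The prime
factors of $g$ are exactly the primes missing from the chart $(U_f)_a$. So
this neighbourhood of $x$ is $U_g$.

A quasicompact open subset of $\XX(w)$ is covered by finitely many such
charts $U_{g_i}$. After passing to powers, the $g_i$ have the same degree
$u\in K$. The union of the $U_{g_i}$ is then the open subscheme
$\bigcup D_+(g_i)$ of $\Proj\bigoplus_{m\ge0}R_{mu}$, since both have the same
local rings. It is separated and of finite type, and $\OO(1)$ is ample on it.
\end{proof}

\begin{corollary}\label{pairs}
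Two points $x,y$ of an open set $X\subset\XX$ have a common affine
neighbourhood in $X$ if and only if $\omega_x$ and $\omega_y$ overlap. If
this holds for all $x,y\in X$, then $X$ is separated.
\end{corollary}

\begin{proof}
If $x,y\in U_f$, then $\deg f\in\omega_x^\circ\cap\omega_y^\circ$. If
$x,y\in\XX(w)$, then they lie in a quasiprojective, hence in an affine, open
subset of $X$. In the last assertion, $X\times X$ is covered by sets
$U\times U$ with $U$ affine, so the diagonal is closed.
\end{proof}

\begin{example}\label{fg}
Let $R$ be generated by $f_1,\dots,f_r\in R^+$. Given $x\in\XX$, let $f$ be
the product of the $f_i$ with $x\in\XX_{f_i}$. If $x\in\XX_g$, write $g$ as
a sum of monomials $g_j$ of the same degree. One of the $g_j/g$ is a unit at
$x$, and this $g_j$ involves only the $f_i$ occurring in $f$. Hence
$\omega_x$ is generated by the degrees of these $f_i$, as are the projected
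faces of~\cite{BH}. Moreover, every element of $\OO_x$ has the form $a/g$
with $x\in\XX_g$, and $a/g=(a/g_j)/(g/g_j)$. So $\OO_x$ is a local ring of the
variety $\Spec R_{(f)}$. As there are only finitely many possible $f$, the
scheme $\XX$ is of finite type.
\end{example}

\section{Bunches and their schemes}

For a polyhedral cone $\tau$ and a convex cone $\omega$ in $K_\QQ$, we write
$\tau\sqsubset\omega$ if $\tau\subset\omega$ and
$\tau^\circ\subset\omega^\circ$. Given the first inclusion, the second holds
as soon as one point of $\tau^\circ$ lies in $\omega^\circ$. For fixed $v$,
the condition $v\in\omega_x$ is open in $x$. Therefore
$$
\XX(\tau)=\{x\in\XX;\ \tau\sqsubset\omega_x\}
$$
is an open subset of $\XX(w)$ for each $w\in\tau^\circ$.

\begin{definition}\label{bunch}
Let $\Phi$ be a finite set of polyhedral cones in $K_\QQ$. Call an orbit cone
$\omega$ \emph{relevant} if $\tau\sqsubset\omega$ for some $\tau\in\Phi$. We
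say that $\Phi$ is a \emph{bunch} if
\begin{enumerate}
\item any two cones of $\Phi$ overlap;
\item the orbit cone of every prime is relevant;
\item an orbit cone that overlaps all relevant orbit cones is relevant.
\end{enumerate}
The scheme of the \emph{bunched ring} $(R,\Phi)$ is
$X(R,\Phi)=\bigcup_{\tau\in\Phi}\XX(\tau)$.
\end{definition}

These conditions are the counterparts of the overlap, facet and maximality
conditions in~\cite[Definition~2.1]{BH}. The third one implies that
$X(R,\Phi)$ is nonempty.

\begin{proposition}\label{direct}
The scheme $X=X(R,\Phi)$ is separated and finite in codimension one. If it is
quasicompact, then it is an $A_2$-maximal model of $R$.
\end{proposition}

\begin{proof}
Relevant cones overlap pairwise, so $X$ is separated and has the
$A_2$-property by Corollary~\ref{pairs}. Its intersection with any model is
quasicompact and contains all primes. If $X$ is quasicompact, it is thus a
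model.

In this case, let $X$ be open in an $A_2$-variety $X'$ with complement of
codimension at least two. The normalization $X''$ of $X'$ is a model with the
$A_2$-property, and it contains $X$. By Corollary~\ref{pairs}, the orbit cones
of its points overlap all relevant cones, so they are relevant. Hence
$X''=X$, and $X'=X$ follows.
\end{proof}

Orbit cones need not be polyhedral, and a variety may have infinitely many of
them. The next lemma shows that finite data nevertheless suffice.

\begin{lemma}\label{approx}
Let $S$ be a subset of a quasicompact open set $V\subset\XX$ such that the
orbit cones of the points of $S$ overlap pairwise. Then there is a finite set
$\Phi$ of pairwise overlapping polyhedral cones with
$S\subset\bigcup_{\tau\in\Phi}\XX(\tau)$.
\end{lemma}

\begin{proof}
Put $V(w)=V\cap\XX(w)$. As $V\times V$ is noetherian, the union of all sets
$V(w)\times V(w)$ is already obtained from finitely many classes
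$w_1,\dots,w_r$. So the sets $J(x)=\{j;\ x\in V(w_j)\}$, where $x\in S$, are
nonempty and intersect pairwise. For each such set $J$ and $N>|J|$, put
$$
s=\sum_{j\in J}w_j,\qquad \tau_{J,N}=\cone(Nw_j-s;\ j\in J).
$$
The generators add up to $(N-|J|)s$. Hence each $w_j$, $j\in J$, is a
positive combination of all generators and lies in $\tau_{J,N}^\circ$.

For a point $x$ of $V_J=\bigcap_{j\in J}V(w_j)$, we have $Nw_j-s\in\omega_x$
for all $j\in J$ once $N$ is large. This condition is open in $x$ and
persists when $N$ grows. Since $V_J$ is quasicompact, one $N=N(J)$ works for
all its points, and then $V_J\subset\XX(\tau_{J,N})$. The cones
$\tau_{J,N(J)}$ are as wanted.
\end{proof}

\begin{proposition}\label{converse}
Every $A_2$-maximal model $X$ of $R$ equals $X(R,\Phi)$ for some bunch
$\Phi$.
\end{proposition}

\begin{proof}
We claim that $X$ contains every $y\in\XX$ for which $\omega_y$ overlaps all
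$\omega_x$, $x\in X$. Let $V$ be the union of $X$ and a chart containing $y$,
and apply Lemma~\ref{approx} to $S=X\cup\{y\}$. By Corollary~\ref{pairs}, the
set $V\cap\bigcup\XX(\tau)$ is a model with the $A_2$-property. It contains
$X$ and $y$, so $y\in X$ by maximality.

Now apply Lemma~\ref{approx} to $S=V=X$. By the claim, the resulting inclusion
$X\subset\bigcup_{\tau\in\Phi}\XX(\tau)$ is an equality. Thus the relevant
cones are the orbit cones of the points of $X$. The second condition of
Definition~\ref{bunch} holds because $X$ is a model, and the third is the
claim.
\end{proof}

\section{Cycles below the middle dimension}

In this section, varieties need not be normal. Cohomology is \'etale
cohomology with coefficients in $\overline{\QQ}_\ell$, where $\ell$ is
invertible in $\KK$, and Tate twists are ignored. A closed subvariety
$Z\subset X$ of dimension $d$ gives a linear form $\int_Z$ on $H_c^{2d}(X)$,
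by restriction and trace. Let $h_d(X)$ be the dimension of the span of these
forms. Taking closures shows that $h_d(W)\le h_d(X)$ for every open
$W\subset X$.

\begin{lemma}\label{count}
Let $W$ be open in a variety $X$, and let $Z=X\setminus W$ have dimension
$d$. Then $Z$ has at most $h_d(X)+b_c^{2d+1}(W)$ components of dimension $d$.
\end{lemma}

\begin{proof}
In the exact sequence $H_c^{2d}(X)\to H_c^{2d}(Z)\to H_c^{2d+1}(W)$, the
middle term has a basis indexed by these components $Z_j$. The coordinates of
the first map are the forms $\int_{Z_j}$, so its rank is at most $h_d(X)$.
\end{proof}

The next lemma is the argument of~\cite{BE,HW}. We include it for the sake of
arbitrary ground fields.

\begin{lemma}\label{lefschetz}
Let $\pi\colon Y\to\overline X$ be a surjective morphism of projective
varieties of dimension $n$, with $Y$ smooth. Let $\eta\in H^2(\overline X)$ be
a hyperplane class and $\xi\in H^k(\overline X)$, where $k<n$. If
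$\pi^*(\eta\xi)=0$, then $\pi^*\xi=0$.
\end{lemma}

\begin{proof}
We must show that $\xi\mapsto\pi^*\xi$ and $\xi\mapsto\pi^*(\eta\xi)$ have
the same rank. Spread the data out over a finitely generated
$\ZZ[1/\ell]$-algebra. After shrinking its spectrum, the hypotheses hold in
all geometric fibres, and the cohomology groups form lisse sheaves. The two
ranks are then constant, so we may assume that $\KK$ is the algebraic closure
of a finite field.

We use two results of~\cite{BBD}. By the decomposition theorem
\cite[5.3.8, 5.4.5]{BBD}, the complex $R\pi_*\overline{\QQ}_\ell$ is a direct
sum of shifted simple perverse sheaves. By the hard Lefschetz theorem
\cite[5.4.10]{BBD}, the map
$\eta^{n-k}\colon IH^k(\overline X)\to IH^{2n-k}(\overline X)$ is bijective.

On a dense open subset of $\overline X$, the constant sheaf is a direct
summand of $R\pi_*\overline{\QQ}_\ell$. The first result therefore makes
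$IH^*(\overline X)$ a direct summand of the graded $H^*(\overline X)$-module
$H^*(Y)$. As $IH^0(\overline X)\ne0$ and $Y$ is connected, this summand
contains $1$, hence also $\pi^*\xi$. By the second result, $\eta$ is
injective on its part of degree $k$.
\end{proof}

\begin{proposition}\label{heavy}
For a quasiprojective variety $X$ of dimension $n$ and $2d<n$, we have
$h_d(X)\le b_c^{2d+2}(X)$.
\end{proposition}

\begin{proof}
Let $\overline X$ be a projective closure with hyperplane class $\eta$. By
de Jong's theorem~\cite[Theorem~4.1]{dJ}, there is a morphism
$\pi\colon Y\to\overline X$ as in Lemma~\ref{lefschetz}. It suffices to show
that every form $\int_Z$ vanishes on the kernel of
$\eta\colon H_c^{2d}(X)\to H_c^{2d+2}(X)$.

Let $\xi$ lie in this kernel, and let $\overline\xi$ be its image in
$H^{2d}(\overline X)$. Then $\eta\overline\xi=0$, so $\pi^*\overline\xi=0$.
Choose a closed subvariety $Z'\subset Y$ of dimension $d$ that maps onto the
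closure of $Z$, say with degree $e>0$. Then
$e\int_Z\xi=\int_{Z'}\pi^*\overline\xi=0$.
\end{proof}

\begin{theorem}\label{finite}
\begin{enumerate}
\item Let $W$ be open in a quasiprojective variety $X$ of dimension $n$. If
$X\setminus W$ has dimension $d<n/2$, then it has at most
$b_c^{2d+1}(W)+b_c^{2d+2}(W)$ components of dimension $d$.
\item Let $\mathcal X$ be an integral scheme of dimension $n$, locally of
finite type over $\KK$, whose quasicompact open subsets are quasiprojective.
If $\mathcal X$ is finite in codimension $\lfloor n/2\rfloor$, then it is of
finite type.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first assertion, $H_c^i(X\setminus W)$ vanishes for $i>2d$. Hence
$b_c^{2d+2}(X)=b_c^{2d+2}(W)$, and we apply Lemma~\ref{count} and
Proposition~\ref{heavy}.

Suppose that $\mathcal X$ is not quasicompact. Choose a quasicompact open
subset $W$ for which $d=\dim(\mathcal X\setminus W)$ is minimal. By
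assumption, $d<n/2$. Any $m$ distinct points of dimension $d$ outside $W$ lie
in a quasicompact open set $X\supset W$, where they are the generic points of
$m$ components of $X\setminus W$. The first assertion bounds $m$
independently of $X$. So there are only finitely many such points. Adding
affine neighbourhoods of them to $W$ lowers $d$, a contradiction.
\end{proof}

\begin{example}
The bound is attained. For $2d<n$, remove $m\ge1$ pairwise disjoint linear
subspaces of dimension $d$ from $\PP^n$. The complement $W$ has
$b_c^{2d+1}(W)=m-1$ and $b_c^{2d+2}(W)=1$.
\end{example}

\section{Geometric characterization}

We can now say which bunched rings define varieties, and which varieties come
from bunched rings.

\begin{theorem}\label{main}
Let $R$ be a $K$-graded Cox algebra whose models have dimension~$n$, let
$\Phi$ be a bunch, and put $X=X(R,\Phi)$. The following are equivalent:
\begin{enumerate}
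\item[(i)] $X$ is a variety.
\item[(ii)] $X$ is finite in codimension $\lfloor n/2\rfloor$.
\item[(iii)] For $n/2\le d\le n-2$, the numbers $h_d(V)$ are bounded as $V$
runs through the quasicompact open subsets of $X$.
\end{enumerate}
If they hold, then $X$ is a normal $A_2$-maximal variety with $\Cl(X)\cong K$
and Cox ring $R$. Conversely, every normal $A_2$-maximal variety is of the
form $X(R,\Phi)$.
\end{theorem}

\begin{proof}
Condition~(i) implies~(iii), because $h_d(V)\le h_d(X)$.

Assume~(iii), and suppose that~(ii) fails. Choose a quasicompact open
$W\subset X$ with $d=\dim(X\setminus W)$ minimal. Then $d\ge n/2$. By
Proposition~\ref{direct}, we have $d\le n-2$, and $X$ is separated. So
Lemma~\ref{count} applies to all quasicompact open sets $V\supset W$ in $X$.
Together with~(iii), it shows that $X\setminus W$ has only finitely many
points of dimension $d$. This contradicts the minimality of $d$.

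Assume~(ii). Since $X$ is locally noetherian, every $\XX(\tau)$ with
$\tau\in\Phi$ is finite in codimension $\lfloor n/2\rfloor$. Its quasicompact
open subsets are quasiprojective by Lemma~\ref{ample}. By
Theorem~\ref{finite}, it is of finite type. As $\Phi$ is finite and $X$ is
separated, (i) follows.

The remaining assertions follow from Propositions~\ref{models}, \ref{direct}
and~\ref{converse}.
\end{proof}

The hypothesis can be put on the ring alone. We say that $R$ is \emph{finite
in codimension $k$} if $\XX$ is. Every Cox algebra is finite in codimension
one, and a finitely generated one is finite in every codimension by
Example~\ref{fg}. Call two bunches \emph{equivalent} if they have the same
relevant orbit cones.

\begin{corollary}\label{ring}
Suppose that $R$ is finite in codimension $\lfloor n/2\rfloor$. Then
$\Phi\mapsto X(R,\Phi)$ is a bijection from the equivalence classes of
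bunches onto the $A_2$-maximal models of $R$. Moreover, every ascending chain
of quasiprojective models of $R$ is stationary.
\end{corollary}

\begin{proof}
The set $X(R,\Phi)\subset\XX$ and the set of relevant cones determine each
other, so the first assertion follows from Theorem~\ref{main}. For the
second, apply Theorem~\ref{finite} to the union of the chain.
\end{proof}

\section{Examples in the middle dimension}

We show that $\lfloor n/2\rfloor$ cannot be lowered in
Theorems~\ref{finite} and~\ref{main} or in Corollary~\ref{ring} when $n\ge4$.

\begin{theorem}\label{sharp}
Let $2\le c\le n/2$. There is a smooth quasiprojective variety $W$ of
dimension $n$ with $\Cl(W)\cong\ZZ$ and $\OO(W)^*=\KK^*$ whose Cox ring $R$
has the following properties.
\begin{enumerate}
\item $R$ is finite in codimension $c-1$.
\item $\Phi=\{\QQ_{\ge0}\}$ is a bunch, and $X(R,\Phi)$ is not of finite type.
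\item $R$ has no $A_2$-maximal model.
\end{enumerate}
\end{theorem}

The construction is suggested by the hyperelliptic curves $y(z^c+y)=t(z)$
with $\deg t<c$, of which only the one with $t=0$ is reducible. Its
ingredients are classical: polynomial triples as in~\cite{Mu}, Abel's
continued fraction algorithm, and the Hankel determinants known as tau
functions of the Toda lattice. We shall need only explicit formulas.

By a \emph{triple} we mean polynomials $a,b,r$ in $z$ of degree less than $c$
such that
$$
t=ab+r(z^c+r)
$$
has degree less than $c$ as well. Comparing the coefficients of
$z^{2c-1},\dots,z^c$ in turn, we find that $\deg r\le c-2$, and that each pair
$a,b$ determines a unique $r$, whose coefficients are polynomials in those of
$a,b$. So the triples form an affine space of dimension~$2c$. Let
$\alpha,\beta$ be the coefficients of $z^{c-1}$ in $a,b$.

If $\alpha\ne0$, let $r'$ be the remainder of $-(z^c+r)$ modulo $a$. Then
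$$
t-r'(z^c+r')=ab+(r-r')(z^c+r+r')
$$
is divisible by $a$ and has degree at most $2c-2$. Write it as $a'b'$ with
$a'=a/\alpha^2$. The map $\sigma\colon(a,b,r)\mapsto(a',b',r')$ preserves
$t$, and it is an involution on the triples with $\alpha\ne0$. Let $\iota$ be
the involution that exchanges $a$ and $b$. Then $\varphi=\iota\sigma$ is
birational, and $\varphi^{-1}=\iota\varphi\iota$.

Let $(a_k,b_k,r_k)$, $k\in\ZZ$, be the image of the generic triple under
$\varphi^k$, with leading coefficients $\alpha_k,\beta_k$. By construction,
\begin{equation}\label{step}
b_{k+1}=a_k/\alpha_k^2,\qquad \beta_{k+1}=1/\alpha_k,\qquad
z^c+r_k+r_{k+1}=(z+\gamma_k)\,a_k/\alpha_k
\end{equation}
with scalars $\gamma_k$. Let $C$ be a polynomial ring over $\KK$ in $n-2c$
further variables, and let $A_k$ be generated over $C$ by the coefficients of
$a_k$ and $b_k$. The $U_k=\Spec A_k$ are affine $n$-spaces with a common
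function field $F$. Define $\vartheta_k\in F$ by $\vartheta_0=1$ and
$\vartheta_{k+1}=\alpha_k\vartheta_k$.

\begin{lemma}\label{hankel}
Fix $k$, and give the coefficients of $z^{c-i}$ in $a_k$ and $b_k$ the
degree~$i$. For $j\ge1$, the quotients $\vartheta_{k\pm j}/\vartheta_k$ are
homogeneous polynomials of degree $j^2$ in these coefficients. For $j\le c$,
the common zero set in $U_k$ of
$\vartheta_{k+1}/\vartheta_k,\dots,\vartheta_{k+j}/\vartheta_k$ is the linear
subspace $\deg a_k<c-j$. That of
$\vartheta_{k-1}/\vartheta_k,\dots,\vartheta_{k-j}/\vartheta_k$ is the
subspace $\deg b_k<c-j$.
\end{lemma}

\begin{proof}
We have $\vartheta_{k+j}/\vartheta_k=\alpha_k\cdots\alpha_{k+j-1}$ and
$\vartheta_{k-j}/\vartheta_k=\beta_k\cdots\beta_{k-j+1}$. Using $\varphi$ and
$\iota$, it suffices to treat the first of these for $k=0$.

Let $y\in z^{-1}A_0[[z^{-1}]]$ be the solution of $y=(t-y^2)/z^c$. Then
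$a_kb_k=(y-r_k)(z^c+r_k+y)$ for all $k$. Put
$$
\mu_k=\frac{a_k}{z^c+r_k+y}=\frac{y-r_k}{b_k}\ \in\ z^{-1}F[[z^{-1}]].
$$
From~\eqref{step} we obtain
$$
\frac{\alpha_k}{\mu_k}=z+\gamma_k+\frac{\alpha_k(y-r_{k+1})}{a_k}
=z+\gamma_k+\frac{\mu_{k+1}}{\alpha_k}.
$$
With $\lambda_0=\alpha_0$ and $\lambda_i=\alpha_i/\alpha_{i-1}$, this gives
$$
\mu_0=\sum_{i\ge1}s_iz^{-i}
=\cfrac{\lambda_0}{z+\gamma_0+\cfrac{\lambda_1}{z+\gamma_1+\cdots}}\ .
$$
For any such continued fraction, Heilermann's
formula~\cite[Theorem~11]{Kr} states that
$$
\det(s_{i+l-1})_{1\le i,l\le j}
=\pm\lambda_0^j\lambda_1^{j-1}\cdots\lambda_{j-1}.
$$
Here the right hand side is $\pm\alpha_0\cdots\alpha_{j-1}=\pm\vartheta_j$.
Since $z^c+r_0+y$ has leading coefficient one, $s_i$ is a polynomial in the
coefficients of $a_0,b_0$, homogeneous of degree $i$. This proves the first
assertion.

At a point where $a_0=0$, all $s_i$ vanish. At a point where $a_0$ has degree
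exactly $c-j$, we have $s_1=\dots=s_{j-1}=0\ne s_j$. There
$\vartheta_1=\dots=\vartheta_{j-1}=0$ and $\vartheta_j=\pm s_j^j\ne0$. The
description of the zero sets follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
\emph{Step 1. Gluing the $U_k$.}
By Lemma~\ref{hankel}, the ring
$B_k=C[\vartheta_j/\vartheta_k;\ j\in\ZZ]$ is contained in $A_k$. The
homogeneous polynomials $\vartheta_j/\vartheta_k$ with $0<|j-k|\le c$ vanish
simultaneously only for $a_k=b_k=0$. Hence $A_k$ is finite over $B_k$, and it
is the integral closure of $B_k$ in $F$.

The $U_k$ therefore glue to a separated smooth scheme $\mathcal X$, the
normalization in $F$ of $\Proj C[\vartheta_jT;\ j\in\ZZ]$, where $T$ has
degree one. The $\vartheta_j$ become sections of a line bundle $\mathcal L$,
and $U_j$ is the locus where $\vartheta_j$ does not vanish. In particular,
finite unions of the $U_j$ are quasiprojective. A point of $U_k$ with
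$a_k=b_k=0$ lies in no other $U_j$, so $\mathcal X$ is not quasicompact.

\smallskip
\emph{Step 2. The variety $W$.}
Let $j\le c$, and suppose that $j$ consecutive sections $\vartheta_i$ vanish
at $x\in\mathcal X$. Choose $k$ with $x\in U_k$ as close as possible to this
block of indices. Then either $\vartheta_{k+1},\dots,\vartheta_{k+j}$ or
$\vartheta_{k-1},\dots,\vartheta_{k-j}$ vanish at $x$. By Lemma~\ref{hankel},
the point $x$ has codimension at least $j$.

For $j=c$, this shows that $W=U_1\cup\dots\cup U_c$ contains all points of
$\mathcal X$ of codimension less than $c$. For $j=2$, it shows that every
component of the divisor of $\vartheta_1$ meets $U_2$. There
$\vartheta_1/\vartheta_2=\beta_2$ is a coordinate, so this divisor is prime.
Its complement is the affine space $U_1$. Hence $\OO(W)^*=\KK^*$, and $\Cl(W)$
is freely generated by $\mathcal L$. The Cox ring of $W$ is
$R=\bigoplus_{m\in\ZZ}\Gamma(\mathcal X,\mathcal L^m)$. In its scheme $\XX$,
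the set $U_k$ is the chart $U_{\vartheta_k}$. Thus $\mathcal X$ is an open
subset of $\XX(1)$.

\smallskip
\emph{Step 3. Every chart $U_f$ has $\deg f>0$.}
Let a two-dimensional torus act on $F$, trivially on $C$, so that the
coefficients of $z^{c-i}$ in $a_0$ and $b_0$ have the weights $(1,i)$ and
$(-1,i)$. If $z$ is given the weight $(0,1)$, then $t$ has weight $(0,2c)$.
By~\eqref{step} and induction in both directions, $a_k$, $b_k$ and $r_k$ have
the weights $(1,c+2k)$, $(-1,c-2k)$ and $(0,c)$. So the coefficients of
$z^{c-i}$ in $a_k$ and $b_k$ have the weights $(1,i+2k)$ and $(-1,i-2k)$.

Consequently, every weight $(e,s)$ occurring in $A_k$ satisfies $s\ge2ke$. A
weight occurring in $R_0=\bigcap_kA_k$ must then have $e=0$. Thus no positive
power of $\alpha_0$ lies in the fraction field of $R_0$. This excludes charts
$U_f$ with $\deg f=0$, whose coordinate ring would be $(R_0)_f$. It also
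excludes elements $0\ne f\in R_{-m}$ with $m>0$, which would give
$\alpha_0^m=(f\vartheta_1^m)/(f\vartheta_0^m)$.

\smallskip
\emph{Step 4. We have $\XX=\mathcal X$.}
By Step~3 and Lemma~\ref{ample}, the scheme $\XX$ equals $\XX(1)$ and is
separated. Let $x$ be a point of a chart $U_f$, other than the generic point,
and put $m=\deg f>0$. Choose a discrete valuation $\nu$ of $F$ whose ring
dominates $\OO_x$. All $\vartheta_j^m/f$ lie in $\OO_x$. So the integers
$\nu(\vartheta_j/\vartheta_0)$ are bounded from below, and they attain their
minimum at some index $k$. Since $C\subset R_0\subset\OO_x$, the valuation
$\nu$ is nonnegative on $B_k$, hence on $A_k$. It thus has a centre on $U_k$.
By separatedness, this centre is $x$.

\smallskip
Steps~2 and~4 show that $R$ is finite in codimension $c-1$. Every orbit cone
contains $1$, and $R$ has no elements of negative degree, so $\QQ_{\ge0}$ is
the only orbit cone. Hence $\{\QQ_{\ge0}\}$ is a bunch, and every bunch
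defines the scheme $\mathcal X$, which is not of finite type by Step~1. By
Proposition~\ref{converse}, there is no $A_2$-maximal model.
\end{proof}

\end{document}
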